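\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\K}{\mathsf K}
\newcommand{\D}{\mathsf D}
\newcommand{\infl}{\rightarrowtail}
\newcommand{\defl}{\twoheadrightarrow}
\newcommand{\wh}{\widehat}
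\newcommand{\modad}{\operatorname{mod}_{\mathsf{adm}}}
\DeclareMathOperator{\smod}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\eff}{eff}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cogen}{cogen}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gldim}{gl.dim}

\title{Auslander's formula and correspondence for higher exact $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Henrard, Kvamme and van Roosmalen proved Auslander's formula and the Auslander correspondence for Quillen exact categories. We extend both to all exact $\infty$-categories and, for every $d\geq1$, to their $d$-cluster tilting subcategories. No projectives or injectives are assumed. We show that every weakly idempotent complete $d$-exact $\infty$-category is $d$-cluster tilting in a unique weakly idempotent complete exact $\infty$-category, which makes the correspondence intrinsic. For ordinary categories, we classify $d$-exact structures by resolving subcategories. Finally, for each $d\geq2$ we construct an ordinary $d$-exact category which is not equivalent to a $d$-cluster tilting subcategory of any exact category. This answers a question of Kvamme.
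\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Auslander's formula \cite{Aus66} recovers an abelian category from its category of finitely presented functors, by killing the effaceable functors. The Auslander correspondence \cite{Aus71} and its higher version \cite{Iya07} describe, in homological terms, the functor categories which arise from representation-finite algebras and from $d$-cluster tilting modules.

Henrard, Kvamme and van Roosmalen \cite{HKR} brought these results to an arbitrary exact category $\cE$. They introduced the category $\modad(\cE)$ of admissibly presented functors and proved that $\modad(\cE)/\eff(\cE)\simeq\cE$. They also showed that $\modad(-)$ is a $2$-equivalence onto the \emph{Auslander exact categories}, and used it to classify the exact structures on an idempotent complete category.

Their work has been continued in two directions. The first is higher homological algebra. Ebrahimi and Nasr-Isfahani \cite{EN} obtained the correspondence for $d$-cluster tilting subcategories of exact categories; see \cite{Gre} for a precluster tilting variant. Kvamme \cite{Kva} proved that a weakly idempotent complete $d$-exact category, in the sense of Jasso \cite{Jas}, is always such a subcategory. He asked whether the completeness hypothesis can be removed.

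The second direction concerns enhanced categories. Chen \cite{Chen} classified the connective exact dg categories with $\gldim\leq d+1\leq\operatorname{dom.dim}$, which extends the form of the correspondence that requires enough injectives. Mochizuki \cite{Moc} treated extended module categories of proper connective dg algebras. Tomonaga \cite{Tom} treated $d$-stable dg categories and realized them as $d$-cluster tilting subcategories of stable ones. Mochizuki and Nakaoka \cite{MN} introduced $d$-exact dg categories and proved that $d$-cluster tilting subcategories of exact dg categories are examples.

In this paper we prove the formula and the correspondence for all $d$ and for all exact $\infty$-categories in the sense of Barwick \cite{Bar}, that is, for all extension-closed subcategories of stable $\infty$-categories. A simple example is given by the complexes of coherent sheaves on $\mathbb P^1$ with cohomology in two fixed adjacent degrees. This exact $\infty$-category is neither ordinary nor stable, and it does not have enough injectives.

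Functors to abelian groups cannot serve in this generality. On a triangulated category, for instance, every finitely presented functor is effaceable. We work instead in the stable $\infty$-category $\K(\cC)$ of bounded complexes over $\cC$. For a weakly idempotent complete $d$-exact $\infty$-category $\cC$ (Definition \ref{def:dexact}), the totalizations of the conflations form a subcategory $\eff(\cC)\subseteq\K(\cC)$. Its objects can be regarded as modules over the homotopy category of $\cC$.

\begin{definition}[Definition \ref{def:modad}]
The category $\modad(\cC)$ consists of the complexes $M\in\K(\cC)$ with terms in degrees $0,\dots,d+1$ such that $\Hom(M,-[i])|_{\cC}\in\eff(\cC^{\mathrm{op}})$ for all $i>0$.
\end{definition}

This definition avoids admissible morphisms, whose absence for $d>1$ is pointed out in \cite{Kva} as an obstacle to Auslander's formula.

\begin{theorem}[Theorem \ref{thm:formula} and Proposition \ref{prop:isCT}]\label{intro:formula}
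Let $\cC$ be a weakly idempotent complete $d$-exact $\infty$-category. The quotient $\cE(\cC)=\modad(\cC)/\eff(\cC)$ exists among exact $\infty$-categories, and $\cC$ is $d$-cluster tilting in it. For $d=1$ the quotient is $\cC$ itself.
\end{theorem}

The categories $\modad(\cC)$ are \emph{$d$-Auslander exact $\infty$-categories} (Definition \ref{def:auslander}). The axioms are those of \cite{HKR,EN} with one addition: mapping spaces into torsion objects must be discrete. This condition is vacuous for ordinary categories, and Example \ref{ex:discrete} shows that it is needed in general. Our main result is the following.

\begin{theorem}[Theorems \ref{thm:first}, \ref{thm:CT} and \ref{thm:second}]\label{intro:main}
For every $d\geq1$ there is a bijection between the equivalence classes of
\begin{enumerate}
\item pairs $(\cE,\cC)$, where $\cC$ is $d$-cluster tilting in the exact $\infty$-category $\cE$, and
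\item $d$-Auslander exact $\infty$-categories $\cA$.
\end{enumerate}
Here $\cC$ is the category of projectives of $\cA$, and $\cE\simeq\cA/{}^\perp\cC$. The weakly idempotent complete members of these classes also correspond bijectively to
\begin{enumerate}
\item[(3)] weakly idempotent complete $d$-exact $\infty$-categories $\cC$.
\end{enumerate}
If $d=1$, or if the categories are weakly idempotent complete, then left exact functors $\cC\to\cC'$ and exact functors $\cA\to\cA'$ preserving projectives form equivalent $\infty$-categories.
\end{theorem}

For ordinary categories, the case $d=1$ is the $2$-equivalence of \cite{HKR}, and the two bijections are those of \cite{EN} and \cite{Kva}. The passage from (3) to (1) is a converse, in the $\infty$-categorical setting, to the theorem of Mochizuki and Nakaoka mentioned above.

The remaining two results are about ordinary categories. The first extends the classification in \cite[\S5.3]{HKR} from $d=1$ to all $d$, and from idempotent complete to weakly idempotent complete categories. We write $\cP^{d+1}(\cC)$ for the modules having a resolution of length at most $d+1$ by representables, and $\Tr$ for the transpose.

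\begin{theorem}[Theorem \ref{thm:resolving}]
Let $\cC$ be a weakly idempotent complete ordinary additive category. The $d$-exact structures on $\cC$ correspond bijectively to the resolving subcategories $\cX\subseteq\cP^{d+1}(\cC)$ such that $\Tr\cX$ is a resolving subcategory of $\cP^{d+1}(\cC^{\mathrm{op}})$ and neither $\cX$ nor $\Tr\cX$ has an object of grade $1,\dots,d$.
\end{theorem}

The second shows that completeness is essential in Theorem \ref{intro:main}(3). It gives a negative answer to \cite[Question 1]{Kva}.

\begin{theorem}[Theorem \ref{thm:counter}]
For every $d\geq2$ there is a $d$-exact category, in Jasso's sense, which is not equivalent as a $d$-exact category to a $d$-cluster tilting subcategory of an exact category.
\end{theorem}

Several ideas in the proofs come from earlier work. Describing exact structures by their effaceable functors is due to Enomoto \cite{Eno}. His theorem was extended to $d$-exact categories by Klapproth \cite{Kla} and to exact dg categories by Ogawa \cite{Oga}, from whom we take the term ``bi-Serre''. Our use of a Verdier quotient is modelled on the fundamental domain of a cluster category \cite{Ami,IY}; see \cite{Tom} for the $d$-stable case. For $d=1$, the t-structure and the two halves of the derived category in Section \ref{sec:quotient} appear in \cite{SW}. Gulisz \cite{Gul} gave a related functorial treatment of $d$-abelian categories.

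\subsection*{Structure of the paper}
Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:formula} we construct $\modad(\cC)$ and prove Auslander's formula. Section \ref{sec:corr} contains the proof of Theorem \ref{intro:main}. Section \ref{sec:resolving} gives the classification by resolving subcategories, and Section \ref{sec:counter} gives the counterexample.

\subsection*{Conventions}
We fix $d\geq1$. Apart from categories of modules and functors, all $\infty$-categories are additive and essentially small. We call one \emph{ordinary} if its mapping spaces are discrete. Subcategories are full and closed under isomorphisms, and $\Hom=\pi_0\Map$. A \emph{module} over $\cC$ is an additive functor $(h\cC)^{\mathrm{op}}\to\mathsf{Ab}$. Equivalences of exact or $d$-exact categories are required to preserve and reflect conflations.

The \emph{weak idempotent completion} $\wh\cC$ consists of the objects $Y$ of the idempotent completion such that $Y\oplus X\in\cC$ for some $X\in\cC$. Thus $\cC$ is weakly idempotent complete precisely when $\cC=\wh\cC$.

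\section{Stable envelopes of additive and exact $\infty$-categories}\label{sec:prelim}

This section recalls the two stable $\infty$-categories in which the arguments take place.

\subsection{Bounded complexes}
Let $\K(\cC)$ be the smallest stable subcategory of the additive functors $\cC^{\mathrm{op}}\to\mathsf{Sp}$ containing the connective representable functors. We identify $\cC$ with its image. If $\cC$ is ordinary, the homotopy category of $\K(\cC)$ is the usual bounded homotopy category. For $M\in\K=\K(\cC)$ put
\[
H_iM=\Hom(-[i],M)|_{\cC},\qquad H^iM=\Hom(M,-[i])|_{\cC}.
\]
These are modules over $\cC$ and $\cC^{\mathrm{op}}$, respectively. Set
\[
\K_{\geq a}=\{M\mid H_iM=0\text{ for }i<a\},\qquad
\K_{\leq b}=\{M\mid H^iM=0\text{ for }i>b\},
\]
and $\K_{[a,b]}=\K_{\geq a}\cap\K_{\leq b}$. These subcategories are closed under extensions and summands. We write $\cX*\cX'$ for the objects $M$ lying in a fibre sequence $X\to M\to X'$ with $X\in\cX$ and $X'\in\cX'$.

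\begin{theorem}[{\cite[Theorem 4.3.2]{Bon}, \cite[\S2]{ES}}]\label{thm:weights}\leavevmode
\begin{enumerate}
\item We have $\Hom(\cC,\cC[i])=0$ for $i>0$. For stable $\cT$, restriction is an equivalence from exact functors $\K(\cC)\to\cT$ to additive functors $\cC\to\cT$. Moreover $\K(\cC^{\mathrm{op}})=\K(\cC)^{\mathrm{op}}$ and $\K(\wh\cC)=\K(\cC)$.
\item The subcategories above form a bounded weight structure with heart $\wh\cC$. In particular, $\Hom(\K_{\leq a},\K_{\geq a+1})=0$, every object lies in some $\K_{[a,b]}$, and $\K_{[a,b]}=\wh\cC[a]*\dots*\wh\cC[b]$.
\end{enumerate}
\end{theorem}

A morphism in $\K_{\geq0}$ is \emph{surjective} if it is so on $H_0$, or equivalently if its fibre lies in $\K_{\geq0}$. An object $S$ is \emph{discrete} if $H_iS=0$ for $i\neq0$. The following facts come from Theorem \ref{thm:weights} and the pointwise t-structure on spectrum-valued functors, whose truncations we denote by $\tau$.
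\begin{enumerate}
\item[(W1)] If $M\in\K_{\geq0}$, then $H_0M$ is finitely presented and there is a surjection $X\to M$ with $X\in\cC$. If $M\in\K_{[0,n]}$ with $n\geq1$, the fibre of any such surjection lies in $\K_{[0,n-1]}$.
\item[(W2)] A morphism $S_j\to S$ with cofibre in $\K_{[j+1,n]}$ factors as $S_j\to S_{j+1}\to\dots\to S_n=S$ with $S_i/S_{i-1}\in\wh\cC[i]$.
\item[(W3)] Discrete objects may be identified with modules, and fibre sequences of discrete objects with short exact sequences. If $S$ is discrete and $M\in\K_{\geq0}$, then $\Map(M,S)$ is the set $\Hom(H_0M,S)$.
\end{enumerate}

\subsection{Exact $\infty$-categories}
An extension-closed subcategory of a stable $\infty$-category is an exact $\infty$-category \cite{Bar}. Its conflations $X_2\infl X_1\defl X_0$ are the fibre sequences with terms in the subcategory. Every exact $\infty$-category $\cE$ arises in this way. To state this precisely, let $\D(\cE)$ be the Verdier quotient of $\K(\cE)$ by the stable subcategory generated by the total cofibres of the conflations.

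\begin{theorem}[Klemenc \cite{Kle}]\label{thm:klemenc}
The functor $\cE\to\D(\cE)$ is fully faithful with extension-closed image. A sequence in $\cE$ is a conflation if and only if it is a fibre sequence in $\D(\cE)$. For stable $\cT$, restriction gives $\Fun^{\mathrm{ex}}(\D(\cE),\cT)\simeq\Fun^{\mathrm{ex}}(\cE,\cT)$.
\end{theorem}

We put $\Ext^i_\cE(X,Y)=\Hom_{\D(\cE)}(X,Y[i])$. Adding a suitable split sequence to a fibre sequence with end terms in $\wh\cE$ gives a conflation of $\cE$. Hence $\wh\cE$ is extension-closed in $\D(\cE)$, and $\D(\wh\cE)=\D(\cE)$.

For a subcategory $\cC\subseteq\cE$, a \emph{$\cC$-resolution of length $n$} of $Z$ consists of conflations $Z_{j+1}\infl X_j\defl Z_j$ for $0\leq j<n$, with $Z_0=Z$ and $X_j,Z_n\in\cC$. Coresolutions are dual. An object $P$ is \emph{projective} if $\Ext^1(P,-)=0$. We write $\gldim\cE\leq n$ if every object has a projective resolution of length at most $n$.

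\begin{lemma}\label{lem:DA}
If $\cA$ is an exact $\infty$-category of finite global dimension with projectives $\cP$, then $\K(\cP)\to\D(\cA)$ is an equivalence.
\end{lemma}

\begin{proof}
Let $S\in\K(\cA)$ be the total cofibre of a conflation and let $P\in\cP$. Then $\Hom(P[i],S)=0$ for all $i$. For $i\neq0$ this holds because a conflation is a fibre sequence in $\cA$, and for $i=0$ it holds by projectivity. So the Verdier quotient does not change morphisms out of $P$, and $\Ext^i(\cP,\cP)=0$ for $i>0$. The functor therefore preserves mapping spectra between generators, and is fully faithful. Its image is stable and contains $\cA$.
\end{proof}

\begin{definition}
An additive subcategory $\cC\subseteq\cE$ is \emph{$d$-cluster tilting} if it is closed under summands in $\cE$, if $\Ext^i_\cE(\cC,\cC)=0$ for $0<i<d$, and if every object has a $\cC$-resolution and a $\cC$-coresolution of length at most $d-1$.
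\end{definition}

This is a standard reformulation of the usual definition; see \cite[\S2.2]{Kva}. For $d=1$ it says that $\cC=\cE$.

\section{Auslander's formula for $d$-exact $\infty$-categories}\label{sec:formula}

In this section $\cC$ is weakly idempotent complete and $\K=\K(\cC)$. We first encode a $d$-exact structure by a subcategory of $\K$. We then find the ambient exact $\infty$-category inside the corresponding Verdier quotient.

\subsection{Conflations and effaceable objects}
A \emph{complex} $X_\bullet=(X_{d+1}\to\dots\to X_0)$ in $\cC$ is a diagram $0=S_{-1}\to S_0\to\dots\to S_{d+1}$ in $\K$ with $S_i/S_{i-1}=X_i[i]$ and $X_i\in\cC$. The differentials are the connecting morphisms, and $\Tot X_\bullet=S_{d+1}$. Passing to the quotients $S_{d+1}/S_i$ shows that this notion is self-dual. For ordinary $\cC$ it is the usual notion. Two complexes are \emph{homotopy equivalent} if their totalizations are isomorphic. Put
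\[
\Sph(\cC)=\{S\in\K\mid H_iS=0\text{ for }i\neq0,\ \ H^iS=0\text{ for }i\neq d+1\}\subseteq\K_{[0,d+1]}.
\]
The module $S^\vee=H^{d+1}S$ is the object $S[-d-1]$, viewed in $\K^{\mathrm{op}}=\K(\cC^{\mathrm{op}})$. Thus $(-)^\vee$ is a duality between $\Sph(\cC)$ and $\Sph(\cC^{\mathrm{op}})$ which preserves short exact sequences.

A complex is a \emph{$d$-exact sequence} if its totalization lies in $\Sph(\cC)$. A morphism $f\colon Y_\bullet\to X_\bullet$ of $d$-exact sequences is a \emph{$d$-pullback along $f_0$} if $f_{d+1}$ is invertible and the mapping cone is left exact, meaning that $\cofib(\Tot f)$ is discrete. The next definition is modelled on \cite{Jas,MN}.

\begin{definition}\label{def:dexact}
A \emph{$d$-exact structure} on $\cC$ is a class of $d$-exact sequences, called \emph{conflations}, which contains $0$, is closed under homotopy equivalence, and satisfies the following axioms and their duals. A \emph{deflation} is the differential $X_1\to X_0$ of a conflation.
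\begin{enumerate}
\item[(R1)] A composite of deflations is a deflation.
\item[(R2)] For each conflation $X_\bullet$ and each morphism $Y_0\to X_0$, there is a $d$-pullback $Y_\bullet\to X_\bullet$ along it such that $Y_\bullet$ is a conflation.
\end{enumerate}
We write $\eff(\cC)$ for the subcategory of totalizations of conflations.
\end{definition}

A weakly idempotent complete exact $\infty$-category is $1$-exact. Indeed, the $1$-exact sequences are those which are both fibre and cofibre sequences in $\cC$. The axioms are among Barwick's, and closure under homotopy equivalence follows from Theorem \ref{thm:klemenc}. For ordinary categories we recover Jasso's notion; see Remark \ref{rem:jasso}.

\begin{definition}
A nonempty subcategory $\cS\subseteq\Sph(\cC)$ is \emph{bi-Serre} if it is closed under extensions, and both $\cS$ and $\cS^\vee$ are closed under finitely generated submodules and under quotients by such submodules.
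\end{definition}

The following proposition is the version of \cite{Eno,Kla,Oga} that we need.

\begin{proposition}\label{prop:biserre}
Taking $\eff(\cC)$ is a bijection from $d$-exact structures on $\cC$ to bi-Serre subcategories of $\Sph(\cC)$.
\end{proposition}

\begin{proof}
For a morphism $g$ of $\cC$ write $c(g)=\coker\Hom(-,g)$.

Fix a $d$-exact structure. Let $U$ be a finitely generated submodule of $S=\Tot X_\bullet\in\eff(\cC)$. It is the image of a composite $Y_0\to X_0\to S$. For a $d$-pullback as in (R2), the map $\Tot Y_\bullet\to S$ is injective with image $U$. So $U\in\eff(\cC)$. The modules $S^\vee$ and $U^\vee$ are compatible quotients of $\Hom(X_{d+1},-)$, and hence $S^\vee\to U^\vee$ is onto. The long exact sequence now shows that $S/U\in\Sph(\cC)$ and that $(S/U)^\vee$ is a submodule of $S^\vee$. This submodule is finitely generated, so $S/U\in\eff(\cC)$ by the dual of the first step. The conditions on $\eff(\cC)^\vee$ follow dually.

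Let $0\to S'\to S\to S''\to0$ be exact with $S',S''\in\eff(\cC)$, and choose a surjection $p\colon X\to S$ with $X\in\cC$. By (R2) there is a deflation $g\colon Y\to X$ presenting the surjection $X\to S''$. Then $pg$ maps $Y$ onto $S'$, and there is a deflation $h\colon Z\to Y$ presenting this surjection. Now $S$ is a finitely presented quotient of $c(gh)$, which lies in $\eff(\cC)$ by (R1). Thus $S\in\eff(\cC)$, and $\eff(\cC)$ is bi-Serre. It determines the structure, by closure under homotopy equivalence.

Conversely, let $\cS$ be bi-Serre, and call $X_\bullet$ a conflation if $\Tot X_\bullet\in\cS$. By (W2), every object of $\cS$ is such a totalization. By duality it suffices to check (R1) and (R2).

Suppose that $S=c(g)\in\cS$, and put $S_1=\cofib g$. The map $S_1\to H_0S_1=S$ has cofibre in $\K_{[2,d+1]}$. By (W2), $g$ is therefore a deflation. Moreover, $\ker\Hom(-,g)$ is a quotient of $H_1S_1\cong H_2(S/S_1)$, so it is finitely generated. For composable deflations $g$ and $h$, the exact sequence
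\[
\ker\Hom(-,g)\to c(h)\to c(gh)\to c(g)\to0
\]
now gives $c(gh)\in\cS$. This proves (R1).

For (R2), let $(S_i)$ be a conflation with totalization $S$, and let $U\in\cS$ be the image of $Y_0\to X_0\to S$. Put $U_{d+1}=U$ and $U_d=U\times_SS_d$, so that $U/U_d=X_{d+1}[d+1]$. Then $U_d\in\K_{\geq0}$ and $H_0U_d=U$. Since $S/U\in\cS$, the composite $\Hom(X_{d+1},-)\to S^\vee\to U^\vee$ is onto, and so $U_d\in\K_{\leq d}$. The induced map $U_0=Y_0\to U_d$ is surjective, so (W2) factors it as $U_0\to U_1\to\dots\to U_d$. We lift $U_i\to S_d$ to $S_i$ inductively, compatibly with $U_{i-1}\to S_{i-1}$. This is possible because the obstruction lies in $\Hom(U_i/U_{i-1},S_d/S_i)=0$. The resulting morphism $(U_i)\to(S_i)$ is a $d$-pullback.
\end{proof}

For the rest of this section, fix a $d$-exact structure on $\cC$ and put $\cS=\eff(\cC)$. Then $\cC^{\mathrm{op}}$ is $d$-exact, with $\eff(\cC^{\mathrm{op}})=\cS^\vee$.

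\begin{definition}\label{def:modad}
We set $\modad(\cC)=\{M\in\K_{[0,d+1]}\mid H^iM\in\cS^\vee\text{ for all }i>0\}$.
\end{definition}

\subsection{The quotient by the effaceable objects}\label{sec:quotient}
The objects of $\cS$ are finitely presented. Hence $\cS$ is closed under kernels, images, cokernels and extensions of modules. It follows that the stable subcategory $\cN\subseteq\K$ generated by $\cS$ consists of the objects with finitely many nonzero $H_i$, all lying in $\cS$. In particular, $\cN$ is closed under summands and under the truncations $\tau$. Filtering $N\in\cN$ by its truncations gives $H^{i+d+1}N\cong(H_iN)^\vee$, and also
\begin{equation}\label{eq:N}
N\in\K_{\leq b+d+1}\iff H_iN=0\text{ for }i>b,
\qquad
\Hom(\cN\cap\K_{\geq a},\K_{\leq a+d})=0.
\end{equation}
Let $Q\colon\K\to\D=\K/\cN$ be the Verdier quotient. Let $\D_{\geq0}$ and $\D_{\leq0}$ be the essential images of $\K_{\geq0}$ and $\K_{\leq0}$, and define
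\[
\cE(\cC)=\D_{\geq0}\cap\D_{\leq0}.
\]
The construction is self-dual: $\cE(\cC^{\mathrm{op}})=\cE(\cC)^{\mathrm{op}}$.

\begin{lemma}\label{lem:roofs}
Let $X\in\K_{\geq0}$ and $Y\in\K$.
\begin{enumerate}
\item Every morphism $QX\to QY$ is represented by a roof $X\xleftarrow{s}X'\to Y$ with $X'\in\K_{\geq0}$ and $\cofib s\in\cN\cap\K_{\geq0}$.
\item The map $\Hom(X,Y)\to\Hom(QX,QY)$ is injective if $Y\in\K_{\leq d}$, and bijective if $Y\in\K_{\leq d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any morphism $X\to N$ with $N\in\cN$ factors through a surjection $X\to N'$ with $N'\in\cN\cap\K_{\geq0}$. Indeed, it factors through $\tau_{\geq0}N$. The image $U$ of $H_0X$ in $H_0N$ is finitely generated, and we may take $N'=\fib(\tau_{\geq0}N\to H_0N/U)$.

For (1), apply this to the cofibre $N$ of the denominator of any roof. Then $X'=\fib(X\to N')\to X$ factors through that denominator.

For (2), a morphism killed by $Q$ factors through $\cN$, and hence through some $N'$ as above. If $Y\in\K_{\leq d}$, it vanishes by \eqref{eq:N}. If $Y\in\K_{\leq d-1}$, then $\Hom(N'[-1],Y)=0$ as well. So the numerator of a roof as in (1) factors through $s$.
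\end{proof}

\begin{lemma}\label{lem:domain}\leavevmode
\begin{enumerate}
\item $\D_{\geq0}$ and $\D_{\leq0}$ are closed under extensions.
\item $QM\in\D_{\geq0}$ if and only if $H_iM\in\cS$ for all $i<0$. Dually, $QM\in\D_{\leq0}$ if and only if $H^iM\in\cS^\vee$ for all $i>0$.
\item Every object of $\cE(\cC)$ is isomorphic to $QM$ for some $M\in\K_{[0,d-1]}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $X,Y\in\K_{\geq0}$. By Lemma \ref{lem:roofs}(1), a morphism $QX\to QY[1]$ is isomorphic to the image of some $X'\to Y[1]$ with $X'\in\K_{\geq0}$. The fibre of the latter lies in $\K_{\geq0}$. The other half is dual.

(2) If $H_iM\in\cS$ for $i<0$, then $\tau_{<0}M\in\cN$ and $QM\cong Q\tau_{\geq0}M$. Conversely, if $QM\in\D_{\geq0}$, then Lemma \ref{lem:roofs}(1) gives $X'\to M$ with $X'\in\K_{\geq0}$ and cofibre $N\in\cN$. For $i<0$ we get $H_iM\cong H_iN$.

(3) Suppose that $QX\cong QY$ with $X\in\K_{\geq0}$ and $Y\in\K_{\leq0}$. By Lemma \ref{lem:roofs}(2), the isomorphism comes from a morphism $X\to Y$, whose fibre $N$ lies in $\cN$. The object $M=\cofib(\tau_{\geq-1}N\to X)$ lies in $\K_{\geq0}$ and fits into a fibre sequence $\tau_{\leq-2}N\to M\to Y$. So $QM\cong QY$, and $M\in\K_{\leq d-1}$ by \eqref{eq:N}.
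\end{proof}

Write $\cE=\cE(\cC)$ and $\cA=\modad(\cC)$. By Lemma \ref{lem:domain},
\[
\cA=\K_{[0,d+1]}\cap Q^{-1}(\cE).
\]
Both $\cE\subseteq\D$ and $\cA\subseteq\K$ are extension-closed, hence exact $\infty$-categories, and $Q$ restricts to an exact functor $L\colon\cA\to\cE$. Applying Lemma \ref{lem:roofs}(2) to the shifts $M[i]$, $i\geq0$, gives $\Map(M,Y)\simeq\Map(LM,LY)$ for $M\in\cA$ and $Y\in\cA\cap\K_{[0,d-1]}$. By Lemma \ref{lem:domain}(3), $L$ therefore has a fully faithful right adjoint
\[
R\colon\cE\xrightarrow{\ \simeq\ }\cA\cap\K_{[0,d-1]}\subseteq\cA.
\]
We regard $\cC$ as a subcategory of both $\cA$ and $\cE$, so that $L$ and $R$ are the identity on $\cC$.

\subsection{Auslander's formula}
A subcategory of $\K_{[0,d+1]}$ is \emph{resolving} if it contains $\cC$ and is closed under extensions and under fibres of surjections.

\begin{proposition}\label{prop:structure}\leavevmode
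\begin{enumerate}
\item $\cA$ is resolving and closed under summands in $\K$. Its projectives are the objects of $\cC$, and $\gldim\cA\leq d+1$. Both $\cA$ and $\cE$ are weakly idempotent complete.
\item $\ker L=\cS$.
\item For $M\in\cA$ there are conflations $T\infl M\defl F$ and $F\infl RLM\defl T'$, with $T,T'\in\cS$ and $F\in\K_{[0,d]}$, such that $M\to F\to RLM$ is the unit.
\item Let $f\colon F\to G$ be a morphism of $\cA$ with $F\in\K_{\leq d}$. If $Lf$ is an inflation, then so is $f$. In particular, every conflation of $\cE$ is isomorphic to the image of a conflation of $\cA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The fibre of a surjection in $\cA$ lies in $\K_{[0,d+1]}$, and its image under $Q$ lies in $\D_{\leq0}[-1]*\D_{\leq0}\subseteq\D_{\leq0}$. So $\cA$ is resolving. Closure under summands is clear from Definition \ref{def:modad}. It gives the last assertion, since $\cE\simeq\cA\cap\K_{[0,d-1]}$. The objects of $\cC$ are projective because $\Hom(\cC,\K_{\geq1})=0$, and (W1) gives resolutions of length at most $d+1$. Any projective is then a summand of an object of $\cC$, so it lies in $\K_{[0,0]}=\cC$.

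(2) By \eqref{eq:N} we have $\cN\cap\K_{[0,d+1]}=\cS$.

(3) The fibre $N$ of the unit lies in $\cN\cap\K_{[-1,d+1]}$. By \eqref{eq:N}, its only homology modules are $T=H_0N$ and $T'=H_{-1}N$. Put $F=\cofib(T\to M)\in\K_{\geq0}$. The fibre sequence $T'[-1]\to F\to RLM$ shows that $F\in\K_{\leq d}$ and $QF\in\cE$.

(4) The cofibre of $f$ lies in $\K_{[0,d+1]}\cap Q^{-1}(\cE)$. For the last claim, take $f=Ri$ for an inflation $i$ of $\cE$.
\end{proof}

\begin{theorem}[Auslander's formula]\label{thm:formula}
For every exact $\infty$-category $\cB$, composition with $L$ is an equivalence from $\Fun^{\mathrm{ex}}(\cE,\cB)$ to the $\infty$-category of exact functors $\cA\to\cB$ vanishing on $\cS$. In other words,
\[
\modad(\cC)/\eff(\cC)\simeq\cE(\cC).
\]
Moreover, the canonical functors $\D(\cA)\to\K$ and $\D(\cE)\to\D$ are equivalences.
\end{theorem}

\begin{proof}
Since $R$ is fully faithful, composition with $L$ is fully faithful \cite[Proposition 5.2.7.12]{Lur}. Let $G\colon\cA\to\cB$ be exact with $G(\cS)=0$. By Proposition \ref{prop:structure}(3), $G$ inverts the unit, so $G\simeq(GR)L$. By Proposition \ref{prop:structure}(4), $GR$ is exact. This proves the first claim.

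Lemma \ref{lem:DA} gives $\D(\cA)\simeq\K$. Hence, for stable $\cT$, both $\Fun^{\mathrm{ex}}(\D,\cT)$ and $\Fun^{\mathrm{ex}}(\cE,\cT)$ are identified with the exact functors $\cA\to\cT$ vanishing on $\cS$. So $\cE\to\D$ has the universal property of Theorem \ref{thm:klemenc}.
\end{proof}

\begin{proposition}\label{prop:isCT}
The subcategory $\cC\subseteq\cE(\cC)$ is $d$-cluster tilting.
\end{proposition}

\begin{proof}
For $X,Y\in\cC$ and $0<i<d$, Theorem \ref{thm:formula} and Lemma \ref{lem:roofs}(2) give $\Ext^i_\cE(X,Y)=\Hom_\K(X,Y[i])=0$. The functor $R$ sends a summand of $X$ into $\K_{[0,0]}=\cC$. For $Z\in\cE$, the object $RZ$ has a projective resolution of length at most $d-1$ by (W1). Applying $L$ gives a $\cC$-resolution of $Z$. Coresolutions exist by duality.
\end{proof}

\begin{remark}\label{rem:heart}
For $d=1$ we get $\cE(\cC)=\cC$, so $1$-exact structures on $\cC$ are the same as exact structures. Applying this to $\wh\cB$, for any exact $\infty$-category $\cB$, gives the following fact (compare \cite{SW}). If an object of $\D(\cB)$ lies in both $\wh\cB*\dots*\wh\cB[n]$ and $\wh\cB[-n]*\dots*\wh\cB$ for some $n$, then it lies in $\wh\cB$.
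\end{remark}

The next statement generalizes a result of \cite[\S5.1]{HKR}. It is our means of recognizing $\modad(\cC)$.

\begin{proposition}\label{prop:minimal}
Every resolving subcategory $\cX\subseteq\K_{[0,d+1]}$ containing $\eff(\cC)$ contains $\modad(\cC)$.
\end{proposition}

\begin{proof}
Let $M\in\cA$. If $LM=0$, then $M\in\cS\subseteq\cX$. Otherwise we use induction on the length of a $\cC$-coresolution of $LM$. Choose a conflation $LM\infl X\defl Z$ with $X\in\cC$, where $Z$ is zero or has a shorter coresolution. Take $T\infl M\defl F$ as in Proposition \ref{prop:structure}(3). By adjunction and Proposition \ref{prop:structure}(4), the chosen conflation lifts to $F\infl X\defl M'$ with $LM'\cong Z$. By induction $M'\in\cX$. Hence $F\in\cX$, and then $M\in\cX$.
\end{proof}

\begin{example}
Let $d=1$ and let $\cC$ be stable, for example the $\infty$-category of finite spectra. Then $\modad(\cC)=\K_{[0,2]}$ and $\eff(\cC)=\smod(h\cC)$. The formula reads $\cC\simeq\K_{[0,2]}/\smod(h\cC)$.
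\end{example}

\section{Auslander correspondence for $d$-exact $\infty$-categories}\label{sec:corr}

We now describe the categories $\modad(\cC)$ by axioms. We treat the weakly idempotent complete case first, and then remove that hypothesis from the cluster tilting form of the correspondence.

\subsection{$d$-Auslander exact $\infty$-categories}
Let $\cA$ be an exact $\infty$-category with enough projectives $\cP$. Let ${}^\perp\cP$ consist of the objects $T$ such that $\Map(T,P)$ is contractible for all $P\in\cP$. Let $\cogen\cP$ consist of the objects admitting an inflation into a projective.

\begin{definition}\label{def:auslander}
We call $\cA$ a \emph{$d$-Auslander exact $\infty$-category} if the following hold.
\begin{enumerate}
\item[(i)] Every $M\in\cA$ lies in a conflation $T\infl M\defl F$ with $T\in{}^\perp\cP$ and $F\in\cogen\cP$.
\item[(ii)] For $M\in\cA$ and $T\in{}^\perp\cP$, the space $\Map(M,T)$ is discrete, and every morphism $M\to T$ factors as $M\defl I\infl T$ with $I\in{}^\perp\cP$.
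\item[(iii)] $\Ext^i({}^\perp\cP,\cP)=0$ for $1\leq i\leq d$.
\item[(iv)] $\gldim\cA\leq d+1$.
\item[(v)] If $d\geq2$, every object has a left $\cP$-approximation in $h\cA$.
\end{enumerate}
\end{definition}

For ordinary categories these are the Auslander exact categories of \cite{HKR} when $d=1$, and the $d$-Auslander exact categories of \cite{EN} in general. The approximations in \cite{EN} are required to be admissible, but Lemma \ref{lem:tower}(2) shows that this can always be arranged.

\begin{proposition}\label{prop:isAuslander}
For a weakly idempotent complete $d$-exact $\infty$-category $\cC$, the category $\modad(\cC)$ is $d$-Auslander, and ${}^\perp\cC=\eff(\cC)$.
\end{proposition}

\begin{proof}
Clearly $\eff(\cC)\subseteq{}^\perp\cC$. If $M\in{}^\perp\cC$, then $\Hom_\D(LM,\cC[-i])=0$ for all $i\geq0$ by adjunction. Since $LM\in\D_{\leq0}$ is an iterated extension of objects of these $\cC[-i]$, its identity vanishes. So $M\in\eff(\cC)$. This also gives (iii), and (iv) is in Proposition \ref{prop:structure}.

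For (ii), discreteness follows from (W3). The image $I$ of $H_0M\to T$ is finitely generated, so $I$ and $T/I$ lie in $\eff(\cC)$. The surjection $M\to I$ is a deflation because $\modad(\cC)$ is resolving.

For (i) and (v), let $LM\infl X\defl Z$ begin a $\cC$-coresolution of length at most $d-1$, with $Z=0$ if $d=1$. Take $T\infl M\defl F$ as in Proposition \ref{prop:structure}(3). The induced map $F\to X$ is an inflation by Proposition \ref{prop:structure}(4), which proves (i). Dimension shifting gives $\Ext^1(Z,\cC)=0$. So $LM\to X$ is a left $\cC$-approximation, and by adjunction so is $M\to X$.
\end{proof}

For the converse, let $\cA$ be any $d$-Auslander exact $\infty$-category, not necessarily weakly idempotent complete. Put $\cS={}^\perp\cP$, and use Lemma \ref{lem:DA} to identify $\D(\cA)$ with $\K=\K(\cP)=\K(\wh\cP)$. We will use the following observation twice. If $u\colon F\infl G$ is an inflation and $v\colon F\to G'$ is any morphism, then $(u,v)\colon F\to G\oplus G'$ is an inflation, because its cofibre lies in $G'*\cofib u$.

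\begin{lemma}\label{lem:tower}\leavevmode
\begin{enumerate}
\item We have $\cA\subseteq\K_{[0,d+1]}$, $\cogen\cP\subseteq\K_{[0,d]}$, $\cA\cap\K_{[0,0]}=\cP$ and $\cS\subseteq\Sph(\wh\cP)$.
\item For every $G=G_0\in\cA$ there are conflations
\[
T_j\infl G_j\defl F_j,\qquad F_j\infl P_j\defl G_{j+1}\qquad(j\geq0),
\]
where $T_j\in\cS$ and $F_j\to P_j$ is a left $\cP$-approximation. They satisfy $H^iF_j=0$ for $1\leq i\leq j\leq d$, and $F_d\in\cP$.
\item If $G\in\cA\cap\K_{\leq1}$, then $H^1G\in\cS^\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inclusion follows from (iv), and the second follows from the first. An object of $\cA\cap\K_{[0,0]}$ has no nonzero maps to $\cA[1]$, so it is projective. The last inclusion follows from the definition of $\cS$ and from (ii)--(iv).

(2) Every $F\in\cogen\cP$ has a left approximation which is an inflation. For $d\geq2$ this follows from (v) and the observation above. For $d=1$ we argue as in \cite[\S4.2]{HKR}. Choose $F\infl P\defl M$ with $P\in\cP$, and $T\infl M\defl F'$ as in (i). The fibre $P'$ of $P\defl F'$ lies in $\cA\cap\K_{[0,0]}=\cP$, and there is a conflation $F\infl P'\defl T$. Its inflation is a left approximation by (iii).

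Together with (i), this gives the conflations. Their long exact sequences yield
\[
H^1G_{j+1}=0,\qquad H^{i+1}G_{j+1}\cong H^iF_j\ \ (i\geq1),\qquad H^iF_j\cong H^iG_j\ \ (i\leq d).
\]
The vanishing follows by induction on $j$. As $F_d\in\K_{[0,d]}$, we obtain $F_d\in\K_{[0,0]}$.

(3) Suppose that $G_j\in\K_{\leq j+1}$ for some $j<d$. Then $T_j\in F_j[-1]*G_j$ lies in $\K_{\leq d}$, so $T_j=0$. Hence $F_j=G_j$ and $G_{j+1}\in\K_{\leq j+2}$. By induction $H^1G\cong H^{d+1}G_d$, and the latter is $T_d^\vee$.
\end{proof}

\begin{proposition}\label{prop:converse}
The subcategory $\cS$ is bi-Serre. For the corresponding $d$-exact structure on $\wh\cP$ we have $\wh\cA=\modad(\wh\cP)$.
\end{proposition}

\begin{proof}
The category $\cS=\{M\in\cA\mid H^iM=0\text{ for }i\leq0\}$ is closed under extensions. A finitely generated submodule $U$ of $S\in\cS$ is the image of a map $P\to S$ with $P\in\cP$. Factor it as $P\defl I\infl S$ with $I\in\cS$. The cofibre $W\in\cA$ of $I\to S$ has $H^iW=0$ for $i\leq0$, so $W\in\cS$. Since $I$, $S$ and $W$ are discrete, $I=U$ and $W=S/U$. In particular, $\cS$ is closed under kernels, images and cokernels.

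Now let $V\subseteq S^\vee$ be finitely generated. A projective resolution of $S$ ends with an inflation $u\colon P_{d+1}\infl P_d$, and $S^\vee=\coker\Hom(u,-)$. The submodule $V$ is generated by the class of some $v\colon P_{d+1}\to P$ with $P\in\cP$. The cofibre $G$ of the inflation $(u,v)$ lies in $\cA\cap\K_{\leq1}$, and $H^1G=S^\vee/V$. By Lemma \ref{lem:tower}(3), the projection $S^\vee\to S^\vee/V$ is dual to a morphism $t\colon T\to S$ in $\cS$. Since the duality is exact, $V\cong(\coker t)^\vee\in\cS^\vee$. Thus $\cS$ is bi-Serre.

In Lemma \ref{lem:tower}(2) we have $QG_d\cong F_d\in\cP$ and $QG_j\in QG_{j+1}[-1]*\cP$. So $QG\in\D_{\leq0}$ for all $G\in\cA$. This proves $\cA\subseteq\modad(\wh\cP)$, and hence $\wh\cA\subseteq\modad(\wh\cP)$.

By Proposition \ref{prop:minimal}, it remains to show that $\wh\cA$ contains the fibre of each surjection $f\colon M\to M'$ in $\wh\cA$. After adding an identity morphism, we may assume that $M,M'\in\cA$. Choose a deflation $p\colon P\defl M'$ with $P\in\cP$. The fibre of $(f\ \,p)\colon M\oplus P\to M'$ lies in $\fib p*M\subseteq\cA$. Since $p$ factors through $f$, this fibre is isomorphic to $\fib f\oplus P$. So $\fib f\in\wh\cA$.
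\end{proof}

An additive functor $\Phi\colon\cC\to\cC'$ between weakly idempotent complete $d$-exact $\infty$-categories is \emph{left exact} if $\K(\Phi)$ sends $\eff(\cC)$ into $\modad(\cC')$. This means that $\Phi$ takes each conflation to a resolution of some object of $\cE(\cC')$.

\begin{theorem}[Auslander correspondence, intrinsic form]\label{thm:first}
The assignment $\cC\mapsto\modad(\cC)$ is a bijection between equivalence classes of weakly idempotent complete $d$-exact $\infty$-categories and of weakly idempotent complete $d$-Auslander exact $\infty$-categories. Restriction is an equivalence from the $\infty$-category of exact functors $\modad(\cC)\to\modad(\cC')$ preserving projectives to that of left exact functors $\cC\to\cC'$.
\end{theorem}

\begin{proof}
By Propositions \ref{prop:biserre}, \ref{prop:structure}(1), \ref{prop:isAuslander} and \ref{prop:converse}, an inverse is given by $\cA\mapsto(\cP,{}^\perp\cP)$.

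Since $\D(\modad(\cC))=\K(\cC)$, restriction identifies exact functors $\modad(\cC)\to\K(\cC')$ with additive functors $\cC\to\K(\cC')$. So we need only show that $\Phi\colon\cC\to\cC'$ is left exact if and only if $\K(\Phi)$ sends $\modad(\cC)$ into $\modad(\cC')$. The functor $\K(\Phi)$ preserves $\K_{\geq0}$, and hence surjections. Therefore the objects of $\K_{[0,d+1]}$ which it sends into $\modad(\cC')$ form a resolving subcategory. The claim now follows from Proposition \ref{prop:minimal}.
\end{proof}

\begin{example}\label{ex:discrete}
Discreteness in (ii) does not follow from the other conditions. Let $\Gamma$ be a finite-dimensional $d$-Auslander algebra over a field $k$ with a module $T\neq0$ such that $\Hom(T,\Gamma)=0$. Let $I\neq0$ be projective-injective, and form the trivial extension dg algebra $\Gamma'=\Gamma\oplus(\Gamma\otimes_kI)[1]$. Write $M'=M\otimes_\Gamma\Gamma'$ for $M\in\smod\Gamma$. In the derived category of $\Gamma'$,
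\[
\Hom(M',N'[i])=\Ext^i_\Gamma(M,N)\oplus\Ext_\Gamma^{i+1}(M,N\otimes_kI).
\]
The second summand vanishes if $i\neq-1$, and also if $\Hom(M,\Gamma)=0$. So the objects $M'$ form an exact $\infty$-category with the same homotopy category, conflations and subcategory ${}^\perp\cP$ as $\smod\Gamma$. It satisfies all the other conditions of Definition \ref{def:auslander}, but $\pi_1\Map(I',T')\neq0$.
\end{example}

\subsection{Cluster tilting subcategories}
We show next that Proposition \ref{prop:isCT} accounts for all $d$-cluster tilting subcategories, up to completion.

\begin{proposition}\label{prop:fromCT}
Let $\cC$ be $d$-cluster tilting in an exact $\infty$-category $\cE$, and let $\Phi\colon\K=\K(\cC)\to\D(\cE)$ extend the inclusion. Then
\[
\cS=\{S\in\K_{[0,d+1]}\mid\Phi S=0\}
\]
is bi-Serre. For the corresponding $d$-exact structure on $\wh\cC$, the functor $\Phi$ induces an equivalence of exact $\infty$-categories $\cE(\wh\cC)\simeq\wh\cE$ which is the identity on $\wh\cC$.
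\end{proposition}

\begin{proof}
For $X,Y\in\cC$, the map $\Hom_\K(X,Y[i])\to\Hom_{\D(\cE)}(X,Y[i])$ is bijective for $i<d$ and injective for $i=d$. Equivalently, the fibre of the map of mapping spectra has homotopy only in degrees below $-d$. By d\'evissage, for $M\in\K_{\geq0}$ the map
\[
\Hom(M,N)\to\Hom(\Phi M,\Phi N)
\]
is injective if $N\in\K_{\leq d}$, and bijective if $N\in\K_{\leq d-1}$. For $S\in\cS$, injectivity gives $\Hom(\cC,S[-i])=0$ for $i\geq1$ and $\Hom(S,\cC[i])=0$ for $i\leq d$. So $\cS\subseteq\Sph(\wh\cC)$. It is clearly closed under extensions.

Bijectivity shows that $\Phi$ is fully faithful on $\K_{[0,d-1]}$. By induction on $n\leq d-1$, an object with a $\cC$-resolution of length $n$ lies in $\Phi(\K_{[0,n]})$. Since $\K_{[0,d-1]}$ is weakly idempotent complete, we obtain a functor $r\colon\wh\cE\to\K_{[0,d-1]}$ with $\Phi r\simeq1$. It has the following property:
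\begin{equation}\label{eq:r}
\text{for a conflation $Z_2\infl Z_1\defl Z_0$ in $\wh\cE$, the total cofibre of $rZ_2\to rZ_1\to rZ_0$ lies in $\cS$.}
\end{equation}
Indeed, this total cofibre lies in $\K_{[0,d+1]}$ and is killed by $\Phi$.

Let $S\in\cS$. Using (W1) twice, write $S$ as the total cofibre of $W\to X_1\to X_0$ with $X_0,X_1\in\cC$ and $W\in\K_{[0,d-1]}$. Then $\Phi W\to X_1\to X_0$ is a fibre sequence. By Remark \ref{rem:heart}, it is a conflation in $\wh\cE$. Pull it back along a morphism $Y\to X_0$ in $\cC$, obtaining conflations
\[
\Phi W\infl B\defl Y\qquad\text{and}\qquad B\infl X_1\oplus Y\defl X_0.
\]
Let $U,U'\in\cS$ be the objects which \eqref{eq:r} attaches to them. They form a fibre sequence $U\to S\to U'$ of discrete objects, and $Y\to U$ is surjective. So $U$ is the image of $Y\to S$, and $U'=S/U$. Every finitely generated submodule of $S$ arises in this way. The hypotheses are self-dual, so $\cS$ is bi-Serre.

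Now $\Phi$ induces $\overline\Phi\colon\D\to\D(\cE)$, which sends $\cE(\wh\cC)$ into $\wh\cE$ by Remark \ref{rem:heart}. This restriction is exact. It is fully faithful because $Q$ and $\Phi$ are fully faithful on $\K_{[0,d-1]}$. By \eqref{eq:r}, the functor $Qr\colon\wh\cE\to\D_{\geq0}$ takes conflations to fibre sequences. Applying it to coresolutions shows that it sends $\cE$ into $\cE(\wh\cC)$. As the latter is weakly idempotent complete, the same holds for $\wh\cE$. Since $\overline\Phi Qr\simeq1$, the functor $Qr$ is an exact inverse.
\end{proof}

\begin{theorem}\label{thm:CT}
The assignment $\cC\mapsto(\cE(\cC),\cC)$ is a bijection between equivalence classes of weakly idempotent complete $d$-exact $\infty$-categories and of $d$-cluster tilting subcategories of weakly idempotent complete exact $\infty$-categories. The conflations of $\cC$ are the complexes whose totalization vanishes in $\D(\cE(\cC))$.
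\end{theorem}

\begin{proof}
For $\cE=\cE(\cC)$, Theorem \ref{thm:formula} identifies the functor $\Phi$ above with $Q$. Its kernel meets $\K_{[0,d+1]}$ in $\eff(\cC)$. Hence Propositions \ref{prop:isCT} and \ref{prop:fromCT} give mutually inverse constructions.
\end{proof}

\subsection{The correspondence without completeness}
Let $\cC$ be $d$-cluster tilting in an arbitrary exact $\infty$-category $\cE$. Then
\begin{equation}\label{eq:pad}
\cE\cap\wh\cC=\cC,\quad\text{and for each $Z\in\wh\cE$ there is $X\in\cC$ with $Z\oplus X\in\cE$.}
\end{equation}
The first claim is closure under summands. For the second, choose $Y\in\cE$ with $Z\oplus Y\in\cE$, and a conflation $Y\infl X\defl Y'$ in $\cE$ with $X\in\cC$. Then $Z\oplus X\in(Z\oplus Y)*Y'$.

Identify $\wh\cE$ with $\cE(\wh\cC)$ by Proposition \ref{prop:fromCT}, and put
\[
\modad(\cC,\cE)=\{M\in\modad(\wh\cC)\mid LM\in\cE\}.
\]
For $d=1$ we abbreviate this to $\modad(\cE)$. As in \cite{HKR}, an additive functor $\Phi$ between exact $\infty$-categories is \emph{left exact} if, for each conflation $X_2\infl X_1\defl X_0$, both $\Phi X_2\to\Phi X_1$ and the induced map from its cofibre to $\Phi X_0$ are inflations.

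\begin{theorem}[Auslander correspondence, cluster tilting form]\label{thm:second}\leavevmode
\begin{enumerate}
\item The assignment $(\cE,\cC)\mapsto\cA=\modad(\cC,\cE)$ is a bijection between equivalence classes of $d$-cluster tilting subcategories of exact $\infty$-categories and of $d$-Auslander exact $\infty$-categories. The projectives of $\cA$ are the objects of $\cC$, and $\cA/{}^\perp\cC\simeq\cE$.
\item For $d=1$, restriction is an equivalence from exact functors $\modad(\cE)\to\modad(\cE')$ preserving projectives to left exact functors $\cE\to\cE'$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The category $\cA$ is extension-closed and contains $\eff(\wh\cC)$ and $R(\cE)$. By \eqref{eq:pad} we have $\cA\cap\wh\cC=\cC$, and each object of $\modad(\wh\cC)$ lands in $\cA$ after adding an object of $\cC$. In particular $\wh\cA=\modad(\wh\cC)$. Also, a surjection $q\colon X\to M$ with $X\in\cC$ and $M\in\cA$ yields a deflation $(q\ \,0)\colon X\oplus X'\to M$ of $\cA$ for some $X'\in\cC$. By (W1), the projectives of $\cA$ are the objects of $\cC$, and $\gldim\cA\leq d+1$.

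In the proofs of Theorem \ref{thm:formula} and Proposition \ref{prop:isAuslander}, start with objects of $\cA$ and with conflations and coresolutions in $\cE$. Then every conflation constructed there has its terms in $L^{-1}(\cE)=\cA$. These proofs therefore show that $\cA$ is $d$-Auslander and that $\cA/{}^\perp\cC\simeq\cE$.

Conversely, let $\cA$ be $d$-Auslander with projectives $\cP$, and put $\cS={}^\perp\cP$. By Proposition \ref{prop:converse}, $\wh\cA=\modad(\wh\cP)$. We claim that an object $M\in\wh\cA$ lies in $\cA$ if and only if $RLM$ does.

Suppose first that $M\in\cA$. By (i), we may replace $M$ by an object of $\cA\cap\K_{\leq d}$ without changing $LM$. The object $T$ of Proposition \ref{prop:structure}(3) then lies in $\K_{\leq d}$, so it vanishes. Thus $RLM\in M*\cS\subseteq\cA$. Suppose next that $RLM\in\cA$. By (ii), the surjection $RLM\to T'$ of Proposition \ref{prop:structure}(3) factors as $RLM\defl I\infl T'$. As in Proposition \ref{prop:converse}, $I$ is its image, so $I=T'$. Its fibre $F$ therefore lies in $\cA$, and so does $M\in T*F$. This proves the claim.

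Let $\cE\subseteq\cE(\wh\cP)$ be the essential image of $\cA$ under $L$. The claim gives $\cA=L^{-1}(\cE)$. By Proposition \ref{prop:structure}(4), $\cE$ is extension-closed. Moreover $\wh\cE=\cE(\wh\cP)$ and $\cE\cap\wh\cP=\cP$. So $\cP$ is closed under summands in $\cE$ and has the required $\Ext$-vanishing.

Let $Z\in\cE$. Applying $L$ to a projective resolution of $RZ\in\cA\cap\K_{[0,d-1]}$ gives a $\cP$-resolution of length at most $d-1$. Applying $L$ to Lemma \ref{lem:tower}(2), with $G=RZ$, gives a coresolution of length $d-1$, provided that $LF_{d-1}\in\cP$. For $1\leq i\leq d-1$, Proposition \ref{prop:structure}(3) gives $H^i(RLF_{d-1})\cong H^iF_{d-1}=0$. Hence $RLF_{d-1}\in\cA\cap\K_{[0,0]}=\cP$, as needed.

Thus $\cP$ is $d$-cluster tilting in $\cE$. On completions, the two constructions are mutually inverse by Theorems \ref{thm:first} and \ref{thm:CT}. They are then mutually inverse in general, because $\cA=L^{-1}(\cE)$ and $\cE=L(\cA)$ in both.

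(2) For a conflation $X_\bullet$ of $\cE$, the objects $\cofib(X_2\to X_1)$ and $\Tot X_\bullet$ of $\K(\cE)$ lie in $\modad(\cE)$. A functor $\Phi$ is left exact precisely when $\K(\Phi)$ sends all these objects into $\modad(\cE')$. Every effaceable object is of the second kind. Every object of $\modad(\cE)\cap\K_{[0,1]}$ is of the first kind, as one sees by applying $L$ to a projective resolution of length one. By (i), these objects generate $\modad(\cE)$ under extensions. We conclude as in Theorem \ref{thm:first}.
\end{proof}

\subsection{Ordinary categories}
The next lemma identifies our categories with those of \cite{HKR,EN}. A morphism is \emph{admissible} if it is a deflation followed by an inflation.

\begin{lemma}\label{lem:ordinary}
Let $\cC\subseteq\cE$ be $d$-cluster tilting, with $\cC$ ordinary. Then $\cE$ and $\cA=\modad(\cC,\cE)$ are ordinary, and $\cA$ consists of the modules $\coker\Hom(-,f)$, where $f$ is a morphism of $\cC$ which is admissible in $\cE$. If $\cE$ is weakly idempotent complete, then every $f$ with $\coker\Hom(-,f)\in\cA$ is admissible.
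\end{lemma}

\begin{proof}
The discrete objects of $\K_{[0,d+1]}$ form a resolving subcategory containing the effaceable objects. By Proposition \ref{prop:minimal}, $\cA$ consists of modules. So $\cA$ and $\cE\simeq R(\cE)$ are ordinary.

Suppose that $f$ factors as $X\defl Z\infl Y$ in $\cE$, with kernel $Z'$. By Proposition \ref{prop:structure}(4), $RZ'\to X$ is an inflation. Its cofibre $G$ lies in $\K_{\leq d}$, so $G\to Y$ is an inflation too. Thus $\coker\Hom(-,f)\in\cA$. Conversely, each object of $\cA$ has a projective presentation which is admissible in $\cA$, and $L$ preserves admissible morphisms. In the weakly idempotent complete case, every presentation is admissible in $\cA$, since $\cA$ is closed under kernels of epimorphisms.
\end{proof}

\begin{remark}\label{rem:jasso}
By Theorem \ref{thm:CT} and Lemma \ref{lem:ordinary}, the ordinary categories satisfying Definition \ref{def:dexact} are the $d$-cluster tilting subcategories of weakly idempotent complete Quillen exact categories. Their conflations are the acyclic complexes, since in this setting a bounded complex vanishes in the derived category exactly when it is acyclic \cite[\S10]{Buh}. Jasso's weakly idempotent complete $d$-exact categories have the same description, by \cite[Theorem 4.14]{Jas} and the main theorem of \cite{Kva}. So the two notions agree. We do not carry out the analogous comparison with the dg axioms of \cite{MN}.
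\end{remark}

\section{Classifying $d$-exact structures by resolving subcategories}\label{sec:resolving}

In this section $\cC$ is ordinary and weakly idempotent complete. We determine which categories of modules have the form $\modad(\cC)$ for some $d$-exact structure.

The discrete objects of $\K_{[0,d+1]}$ form the category $\cP^{d+1}(\cC)$. A subcategory of it is resolving if it contains the representables and is closed under extensions and kernels of epimorphisms. By Proposition \ref{prop:structure}(1), the theorem below is unchanged if one also requires closure under summands. For $F\in\cP^{d+1}(\cC)$ we have $H^iF=\Ext^i(F,\cC)$, and the \emph{grade} of $F$ is the least $i$ with $H^iF\neq0$. For a resolving subcategory $\cX$ put
\[
\Tr\cX=\{\coker\Hom(f,-)\mid\coker\Hom(-,f)\in\cX\}.
\]
Two transposes of a module become isomorphic after adding representables, and $\cX$ is stable under adding and removing representable summands. Hence $\coker\Hom(f,-)\in\Tr\cX$ if and only if $\coker\Hom(-,f)\in\cX$.

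\begin{theorem}\label{thm:resolving}
Taking $\modad(\cC)$ is a bijection from $d$-exact structures on $\cC$ to categories of modules $\cX$ such that
\begin{enumerate}
\item[(a)] $\cX$ is a resolving subcategory of $\cP^{d+1}(\cC)$ and $\Tr\cX$ is a resolving subcategory of $\cP^{d+1}(\cC^{\mathrm{op}})$;
\item[(b)] neither $\cX$ nor $\Tr\cX$ has an object of grade $1,\dots,d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Admissibility in $\cE(\cC)$ is self-dual, so Lemma \ref{lem:ordinary} gives $\Tr\modad(\cC)=\modad(\cC^{\mathrm{op}})$. Thus (a) holds for $\modad(\cC)$. By Proposition \ref{prop:isAuslander}, its objects of positive grade are those of $\eff(\cC)$. This and its dual give (b), and also show that the assignment is injective.

Now let $\cX$ satisfy (a) and (b), and put $\cX'=\Tr\cX$. The roles of $\cX$ and $\cX'$ are symmetric. Let $\cS\subseteq\cX$ and $\cS'\subseteq\cX'$ consist of the objects with $H^0=0$. Then $\cS$ is closed under extensions, and $\cS\subseteq\Sph(\cC)$ by (b).

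\emph{Step 1: $H^iF\in\cX'$ for all $F\in\cX$ and $i\geq0$, and $\cS^\vee=\cS'$.}
Choose a resolution of $F$ with differentials $f_i\colon X_i\to X_{i-1}$, where $X_i=0$ unless $0\leq i\leq d+1$. The syzygies of $F$ lie in $\cX$, so $C_i=\coker\Hom(f_i,-)$ lies in $\cX'$. Closure under kernels of epimorphisms gives first $B_i=\im\Hom(f_i,-)\in\cX'$, and then $H^iF=\ker(C_i\to B_{i+1})\in\cX'$. Since $f_{d+1}$ is a monomorphism, $H^{d+1}F=C_{d+1}$ lies in $\cS'$. So $\cS^\vee\subseteq\cS'$, and equality follows by symmetry.

\emph{Step 2: $\cS$ is bi-Serre.}
Let $S\in\cS$ be presented by $g\colon X_1\to X_0$, and let $U\subseteq S$ be generated by $f\colon Y\to X_0$. Then $S/U$ is presented by $(g\ \,f)$. Since $\Hom(g,-)$ is injective, there is an exact sequence
\[
0\to\Hom(Y,-)\to\coker\Hom((g\ \,f),-)\to\coker\Hom(g,-)\to0.
\]
Its middle term lies in $\cX'$, so $S/U\in\cX$, and hence $U\in\cX$. Clearly $H^0(S/U)=0$, so $S/U\in\cS$. Then $H^1(S/U)=0$, which gives $H^0U=0$ and $U\in\cS$. The same argument applies to $\cS'=\cS^\vee$.

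\emph{Step 3: $\cX=\modad(\cC)$ for the structure defined by $\cS$.}
Proposition \ref{prop:minimal} gives $\modad(\cC)\subseteq\cX$. For the other inclusion, let $F\in\cX$ and use induction on the length of a resolution, the representable case being clear. By induction, the first syzygy $\coker\Hom(-,f_2)$ lies in $\modad(\cC)$. So $H^iF\in\cS^\vee$ for $i\geq2$. Moreover $C_2$, and hence $B_2$, lies in $\modad(\cC^{\mathrm{op}})$. In particular $H^1B_2\in\cS$.

It remains to show that $G=H^1F\in\cX'$ satisfies $H^0G=0$. Consider the exact sequence $0\to G\to C_1\to B_2\to0$. A map $C_1\to\Hom(Y,-)$ is a morphism $Y\to X_1$ killed by $f_1$. Such a morphism factors through $f_2$, so the map vanishes on $G$. Hence $H^0G$ embeds in $H^1B_2\in\cS$. By Step 1 for $\cX'$, the module $H^0G$ is finitely generated, so it lies in $\cS$ by Step 2. It also embeds in a representable module, because $G$ is finitely generated. Objects of $\cS$ have no nonzero maps to representables, so $H^0G=0$.
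\end{proof}

\section{A $d$-exact category which is not $d$-cluster tilting}\label{sec:counter}

Theorem \ref{thm:second} needs no completeness hypothesis. We finish by showing that Theorem \ref{thm:CT} does need one when $d\geq2$, already for ordinary categories.

Here ``$d$-exact'' is meant in the sense of \cite[Definition 4.2]{Jas}. Thus the class of admissible $d$-exact sequences contains $0$ and is closed under weak isomorphisms. Admissible monomorphisms are closed under composition, and $d$-pushouts of admissible sequences exist and can be chosen to begin with an admissible monomorphism. The dual conditions also hold. The admissible sequences of a $d$-cluster tilting subcategory of an exact category $\cE$ become acyclic in $\wh\cE$, so they vanish in $\D(\cE)$. The following theorem therefore answers \cite[Question 1]{Kva}.

\begin{theorem}\label{thm:counter}
For each $d\geq2$ there is a $d$-exact category $\cC$ with the following property. No exact category $\cE$ contains $\cC$ as a $d$-cluster tilting subcategory in such a way that the admissible sequences of $\cC$ vanish in $\D(\cE)$.
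\end{theorem}

\begin{proof}
\emph{The category.} Let $\Lambda$ be the path algebra, over a field, of a linearly oriented quiver $A_{d+1}$, modulo the square of its radical. Number the simple modules $Z_0,\dots,Z_d$ so that the other indecomposables $X_1,\dots,X_d$ lie in exact sequences
\[
0\to Z_j\to X_j\to Z_{j-1}\to0.
\]
These $X_j$ are projective-injective, $X_0:=Z_0$ is injective, and $X_{d+1}:=Z_d$ is projective. The displayed sequences show that $\add(X_0\oplus\dots\oplus X_{d+1})$ is $d$-cluster tilting in $\smod\Lambda$, as is well known.

Let $\cB$ be the category of eventually constant sequences $A=(A_n)_{n\geq1}$ in $\smod\Lambda$, with eventually constant morphisms. It is the filtered colimit of the categories $(\smod\Lambda)^n$ along the exact functors repeating the last entry. So $\cB$ is abelian, and the sequences with all entries in $\add(\bigoplus X_j)$ form a $d$-cluster tilting subcategory $\cM$. We identify a module with the corresponding constant sequence.

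Testing against $\Lambda$ and an injective cogenerator shows that every $d$-exact sequence in $\cM$ is acyclic in $\cB$. So the $d$-exact structure induced on $\cM$ consists of all $d$-exact sequences, and $\eff(\cM)=\Sph(\cM)$.

For $A\in\cM$, let $m_n(A)$ be the multiplicity of $X_0$ as a summand of $A_n$, and let $m_\infty(A)$ be its eventual value. Put
\[
v(A)=\sum_{n\geq1}|m_n(A)-m_\infty(A)|,
\qquad
\cC=\{A\in\cM\mid v(A)\leq m_\infty(A)\}.
\]
The subcategory $\cC$ is closed under finite direct sums and contains $X_0$. For each $A\in\cM$ we have $A\oplus X_0^r\in\cC$ for all large $r$. Hence $\wh\cC=\cM$.

\emph{The $d$-exact structure.} Declare all $d$-exact sequences in $\cC$ admissible. They are the $d$-exact sequences of $\cM$ with terms in $\cC$. This class contains $0$ and is trivially closed under weak isomorphisms. Since $d\geq2$, any block of at least $d$ consecutive terms of a complex in $\cM$ can be moved into $\cC$ by adding contractible complexes $X_0^r\xrightarrow{1}X_0^r$ inside that block.

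Applied to the last $d$ terms, this shows that a morphism of $\cC$ is an admissible monomorphism in $\cC$ if and only if it is one in $\cM$. So these morphisms are closed under composition. Applied to the $d$ middle terms, it turns a $d$-pushout formed in $\cM$ into one in $\cC$. The dual axioms hold in the same way, so $\cC$ is $d$-exact. Applied to all terms, it shows that every object of $\Sph(\cM)$ is the totalization of an admissible sequence of $\cC$.

\emph{The contradiction.} Suppose that $\cE$ exists. The bi-Serre subcategory of Proposition \ref{prop:fromCT} is then all of $\Sph(\cM)$. Applying that proposition to $\cC\subseteq\cE$ and to $\cM\subseteq\cB$ gives $\wh\cE\simeq\cE(\cM)\simeq\cB$, compatibly with $\cM$. So we may regard $\cE$ as an extension-closed subcategory of $\cB$ with $\wh\cE=\cB$. By \eqref{eq:pad}, we have $\cE\cap\cM=\cC$, and there are $Y_j\in\cC$ with $Z_j\oplus Y_j\in\cE$. Put $Y=\bigoplus_{j=0}^dY_j$.

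Consider the modules
\[
N^{\mathrm{ev}}=\bigoplus_{j\text{ even}}X_j,\qquad N^{\mathrm{odd}}=\bigoplus_{j\text{ odd}}X_j\qquad(0\leq j\leq d+1).
\]
Among the $X_i$, the simple $Z_j$ is a composition factor of exactly $X_j$ and $X_{j+1}$. So both modules have a composition series whose factors, from the bottom, are $Z_d,\dots,Z_0$. Let $N(n)\in\cM$ have its first $n$ entries equal to $N^{\mathrm{odd}}$ and all other entries equal to $N^{\mathrm{ev}}$. Then $N(n)$ has a filtration in $\cB$ whose factors are the constant sequences $Z_d,\dots,Z_0$. Hence $N(n)\oplus Y$ is an iterated extension of the objects $Z_j\oplus Y_j$, and it lies in $\cE\cap\cM=\cC$.

The module $X_0$ occurs once in $N^{\mathrm{ev}}$ and does not occur in $N^{\mathrm{odd}}$. We obtain
\[
n-v(Y)\leq v(N(n)\oplus Y)\leq m_\infty(N(n)\oplus Y)=1+m_\infty(Y)
\]
for every $n$. This is impossible, since $Y$ does not depend on $n$.
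\end{proof}

\end{document}
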